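\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\B}[1]{\mathbf{#1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf\Large Covering large-dimensional Euclidean spaces by random balls:\\
a short proof without nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bukh, Gao, Liu, Pikhurko and Sun [arXiv:2510.25685] showed that unit balls can
cover $\R^n$ with density at most $(1/2+o(1))n\ln n$, which is the bound of Dumer
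[\emph{Discrete Comput.\ Geom.}\ \textbf{38}, 2007], while no point lies in more
than $(1.79556...+o(1))n\ln n$ of the balls.

We give a short self-contained proof of this theorem. It uses no nets: one
homothety supplies the geometry, and Markov's inequality then gives both the
covering property and the multiplicity bound. The argument also lowers the
constant $1.79556...$ to $\me/2=1.35914...$\,.

Separately, we shorten the proofs of the same authors' lower bounds for random
coverings, replacing the solution of Bourgain's slicing problem by the classical
projection inequality of Petty.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{SEC:intro}

By a theorem of Rogers~\cite{Rog57}, density $(1+o(1))n\ln n$ is enough to cover
$\R^n$ by translates of any convex body. Erd\H{o}s and Rogers~\cite{ER62} achieved
this with no point lying in more than $(\me+o(1))n\ln n$ translates. For balls,
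Dumer~\cite{Dum07} halved the density, and Coxeter, Few and Rogers~\cite{CFR59}
showed that it cannot go below $(\me^{-3/2}+o(1))n$. Bukh, Gao, Liu, Pikhurko and
Sun~\cite{BGLPS} then combined Dumer's density with multiplicity at most
$(\xi+o(1))n\ln n$, where $\xi=1.79556...$ satisfies $\ln(2\xi/\me)=1/(2\xi)$.
Several recent preprints~\cite{LL26,OAI1,OAI2} address the order of magnitude of
the worst-case lattice and translative covering densities, but their main bounds
are stated with unspecified constants.

The main purpose of this note is to give a simpler proof of the ball covering
theorem of~\cite{BGLPS}. We obtain it, with $\xi$ replaced by the smaller constant
$\me/2$, both as an existence statement (Theorem~\ref{THM:main}) and as a
statement about typical random coverings (Theorem~\ref{THM:upper}). By an
independent argument, we also reprove the two lower bounds of~\cite{BGLPS}
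(Theorems~\ref{THM:lower} and~\ref{THM:cube}).

We need some notation. Write $B_d^n(\B x)$ for the closed Euclidean ball with
centre $\B x$ and radius~$d$, and put $B_d^n\coloneqq B_d^n(\B 0)$ and
$\nu_n\coloneqq\vol(B_1^n)$. For a discrete set $P\subseteq\R^n$, let
$\mu(P,\B x)\coloneqq|P\cap B_1^n(\B x)|$. We call $P$ a \emph{unit ball covering}
if $\mu(P,\B x)\ge1$ for all $\B x$. Its \emph{density} and \emph{multiplicity} are
\[
 \vartheta(P)\coloneqq\limsup_{R\to\infty}\frac1{(2R)^n}
 \int_{[-R,R]^n}\mu(P,\B x)\dd\B x
 \quad\text{and}\quad
 \mu(P)\coloneqq\sup_{\B x\in\R^n}\mu(P,\B x).
\]

\begin{theorem}\label{THM:main}
As $n\to\infty$, some unit ball covering $P$ of $\R^n$ satisfies
\[
 \vartheta(P)\le\Big(\frac12+o(1)\Big)n\ln n
 \quad\text{and}\quad
 \mu(P)\le\Big(\frac{\me}{2}+o(1)\Big)n\ln n .
\]
\end{theorem}

The construction is that of~\cite{BGLPS}. For a full-rank lattice $\Lambda$, the
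quotient $\T=\R^n/\Lambda$ is a \emph{packing torus} of a convex body $K$ if the
sets $K+\B v$ with $\B v\in\Lambda$ are pairwise disjoint. The \emph{Poisson point
process of intensity $\rho$} on $\T$ is the random finite set $\B X\subseteq\T$
for which each count $|\B X\cap S|$ is Poisson with mean $\rho\vol(S)$, the counts
in disjoint measurable sets being independent. We denote the preimage of $\B X$ in
$\R^n$ by $\B X+\Lambda$.

\begin{theorem}\label{THM:upper}
Fix $\delta,M>0$ and put $\lambda\coloneqq(1/2+\delta)n\ln n$. Let
$\T=\R^n/\Lambda$ be a packing torus of $B_2^n$ of volume at most $M^n\nu_n$, let
$\B X$ be the Poisson point process of intensity $\lambda/\nu_n$ on $\T$, and let
$P\coloneqq\B X+\Lambda$. Then, with probability $1-o(1)$ as $n\to\infty$,
\begin{enumerate}[label=\textup{(\roman*)}]
 \item\label{it:cover} $P$ is a unit ball covering,
 \item\label{it:density} $\vartheta(P)\le(1/2+2\delta)n\ln n$, and
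 \item\label{it:mult} $\mu(P)\le\me\lambda=(\me/2+\me\delta)n\ln n$.
\end{enumerate}
\end{theorem}

The bound corresponding to~\ref{it:mult} in~\cite{BGLPS} is
$(\xi+10\delta)n\ln n$. Since $\xi>\me/2$, the two theorems above contain
Theorems~1.1 and~1.2 of that paper.

The proof in~\cite{BGLPS}, the simplest earlier one that we know of, follows
Dumer's scheme. It takes a coarse net and a fine net, shows that every coarse
point is covered many times, and shows that a fine point is very unlikely to be
uncovered when its coarse neighbour is covered that often. A third union bound
controls the multiplicity.

We replace all three steps by one observation. An uncovered point forces a
certain linear function $F$ of the ball counts to have non-negative
\emph{average} on a ball of radius $n^{-1/2-o(1)}$, and an overcovered point does
the same for a second function. Either defect makes $\int_\T\me^F$ at least the
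volume of that ball, which is far above the expectation of this integral. Turning
one bad point into a set of definite volume goes back to Rogers~\cite{Rog57}.
Controlling all local averages by one exponential integral is the simplest case of
the PAC-Bayesian argument of McAllester, Catoni and others in statistics
(see~\cite{Alq}). What lets it detect uncovered points is the relative volume
estimate in Lemma~\ref{LEMMA:geometry}\ref{it:out}.

The remaining results of~\cite{BGLPS} show the limits of the random construction.

\begin{theorem}[{\cite[Theorem 1.3]{BGLPS}}]\label{THM:lower}
Fix $\delta>0$. Let $K\subseteq\R^n$ be a convex body, and let $\B X$ be the
Poisson point process of intensity $\rho$ on a packing torus $\T$ of $K-K$, where
\[
 \rho\vol(K)=\tfrac12\,n\ln n-(1+\delta)n\ln\ln n.
\]
Then $\PP[\,\B X+K=\T\,]\to0$ as $n\to\infty$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{BGLPS}}]\label{THM:cube}
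For $K=[-1/2,1/2]^n$, the conclusion of Theorem~\ref{THM:lower} holds even with
$\rho=n\ln n-(1+\delta)n\ln\ln n$.
\end{theorem}

The original proof of Theorem~\ref{THM:lower} invokes the solution of the slicing
problem by Guan~\cite{Guan} and Klartag and Lehec~\cite{KL}. We keep the second
moment method of~\cite{BGLPS}, but apply it to the uncovered volume instead of a
packing, and use Petty's projection inequality~\cite{Petty} in place of the
slicing theorem.

Section~\ref{SEC:upper} proves Theorem~\ref{THM:upper} and deduces
Theorem~\ref{THM:main}, without relying on any cited result.
Section~\ref{SEC:lower} treats Theorems~\ref{THM:lower} and~\ref{THM:cube}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{THM:upper}}\label{SEC:upper}

Throughout this section $n$ is large, and
\[
 \eps\coloneqq\frac1{n\ln n},\qquad
 r\coloneqq\frac1{\sqrt n\,\ln^2 n},\qquad
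 \eta\coloneqq\frac{8r^2}{n\eps^2}=\frac8{\ln^2n}.
\]
Thus $r^2\le\eps$, $\eta\to0$ and $(1\pm\eps)^n\to1$.

The following lemma contains all the geometry. Part~\ref{it:in} is a Euclidean
form of an estimate of Dumer~\cite[Lemma~6]{Dum07}. The proof of both parts builds
on the familiar fact that a cap of a ball fits inside a smaller ball (compare
\cite[Lemma~2.2]{Ball}).

\begin{lemma}\label{LEMMA:geometry}
Let $\B p,\B y\in\R^n$.
\begin{enumerate}[label=\textup{(\alph*)}]
 \item\label{it:out} If $\|\B p-\B y\|\ge1$, then
 $\vol\big(B_r^n(\B y)\cap B_{1-\eps}^n(\B p)\big)
 \le\eta\vol\big(B_r^n(\B y)\cap B_1^n(\B p)\big)$.
 \item\label{it:in} If $\|\B p-\B y\|\le1$, then
 $\vol\big(B_r^n(\B y)\setminus B_{1+\eps}^n(\B p)\big)
 \le\eta\vol\big(B_r^n(\B y)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEMMA:geometry}]
Take $\B y=\B 0$ and put $h\coloneqq\eps/2$. In either part, let $A$ be the set on
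the left-hand side, which we may assume to be non-empty. There is a unit vector
$\B u$ such that $\langle\B w,\B u\rangle\ge h$ for all $\B w\in A$. Indeed,
in~\ref{it:out} the vector $\B u\coloneqq\B p/\|\B p\|$ gives
\[
 \langle\B w,\B u\rangle\ge\|\B p\|-\|\B p-\B w\|\ge\eps .
\]
In~\ref{it:in}, we have
$1+2\eps<\|\B w-\B p\|^2\le\eps-2\langle\B w,\B p\rangle+1$. So
$\langle\B w,-\B p\rangle>h$; in particular $\B p\ne\B 0$, and
$\B u\coloneqq-\B p/\|\B p\|$ works. As $A\subseteq B_r^n$, we also see that
$h\le r$.

Let $\kappa\coloneqq h^2/(2r^2)\le1/2$ and consider the homothety
$\phi(\B w)\coloneqq(1+\kappa)(\B w-h\B u)$. For $\B w\in A$,
\[
 \|\B w-h\B u\|^2\le r^2-h^2=(1-2\kappa)r^2\le(1-\kappa)^2r^2 .
\]
Hence $\|\phi(\B w)\|\le r$ and $\|\phi(\B w)-\B w\|\le h+\kappa r\le\eps$. In both
parts, this shows that $\phi(A)$ lies in the set on the right-hand side. Finally,
$\vol(\phi(A))=(1+\kappa)^n\vol(A)\ge n\kappa\vol(A)=\vol(A)/\eta$.
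\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:upper}]
The density $\vartheta(P)=|\B X|\,\nu_n/\vol(\T)$ has mean $\lambda$ and variance
$\lambda\nu_n/\vol(\T)\le\lambda$. By Chebyshev's inequality, \ref{it:density}
fails with probability at most $\lambda/(\delta n\ln n)^2=o(1)$.

For the other two conclusions, let $N_d(\B z)\coloneqq|P\cap B_d^n(\B z)|$ and
define the $\Lambda$-periodic functions
\[
 F_1\coloneqq N_1-\eta^{-1}N_{1-\eps}
 \qquad\text{and}\qquad
 F_2\coloneqq N_{1+\eps}-(1-\eta)\,\me\lambda .
\]
Put $Z_i\coloneqq\int_\T\me^{F_i}$ for $i=1,2$. Since $\T$ is a packing torus of
$B_2^n$, every ball of radius at most $2$ projects injectively to $\T$.

\begin{claim}\label{CLAIM:large}
If~\ref{it:cover} fails, then $Z_1\ge r^n\nu_n$. If~\ref{it:mult} fails, then
$Z_2\ge r^n\nu_n$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:large}]
For all $\B y$ and $d$, we have
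\[
 \int_{B_r^n(\B y)}N_d=\sum_{\B p\in P}\vol\big(B_r^n(\B y)\cap B_d^n(\B p)\big).
\]
If $\B y$ is uncovered, then summing Lemma~\ref{LEMMA:geometry}\ref{it:out} over
all $\B p\in P$ gives $\int_{B_r^n(\B y)}F_1\ge0$. If $N_1(\B y)>\me\lambda$, then
by Lemma~\ref{LEMMA:geometry}\ref{it:in} the sum for $d=1+\eps$ has more than
$\me\lambda$ terms of size at least $(1-\eta)\vol(B_r^n)$, so
$\int_{B_r^n(\B y)}F_2\ge0$. In either case, the inequality $\me^t\ge1+t$ yields
\[
 Z_i\ge\int_{B_r^n(\B y)}\me^{F_i}\ge\int_{B_r^n(\B y)}(1+F_i)\ge r^n\nu_n.
 \qedhere
\]
\end{proof}

It remains to compute $\EE[Z_i]$. A Poisson variable $Y$ with mean $m$ has
$\ln\EE[\me^{tY}]=(\me^t-1)m$ for every real $t$. At any fixed point $\B z$, the
counts $N_1-N_{1-\eps}$ and $N_{1-\eps}$ are independent Poisson variables with
means $(1-q)\lambda$ and $q\lambda$, where $q\coloneqq(1-\eps)^n\to1$. Also,
$N_{1+\eps}$ is Poisson with mean $(1+\eps)^n\lambda$. Therefore
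\begin{align*}
 \ln\EE\big[\me^{F_1(\B z)}\big]
 &=(\me-1)(1-q)\lambda+\big(\me^{1-1/\eta}-1\big)q\lambda=-(1+o(1))\lambda,\\
 \ln\EE\big[\me^{F_2(\B z)}\big]
 &=(\me-1)(1+\eps)^n\lambda-(1-\eta)\,\me\lambda=-(1+o(1))\lambda .
\end{align*}
These values do not depend on $\B z$, so
$\EE[Z_i]=\vol(\T)\,\me^{-(1+o(1))\lambda}$. Since $r=n^{-1/2-o(1)}$, Markov's
inequality gives, for $i=1,2$,
\[
 \PP[\,Z_i\ge r^n\nu_n\,]\le(M/r)^n\,\me^{-(1+o(1))\lambda}
 =\me^{-(\delta+o(1))n\ln n}\to0 .
\]
By Claim~\ref{CLAIM:large}, both~\ref{it:cover} and~\ref{it:mult} hold with
probability $1-o(1)$.
\end{proof}

To deduce Theorem~\ref{THM:main} we need one admissible torus, which a greedy
argument in the manner of Rogers~\cite{Rog50} provides.

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Start from $5\mathbb Z^n$ and pass to a strictly larger lattice for as long as all
non-zero vectors can be kept longer than $4$. Each step at least halves the volume
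of the torus, which stays at least $\vol(B_2^n)$, so the process stops at some
lattice $\Lambda$. Every $\B v\in\frac12\Lambda$ is within distance $4$ of
$\Lambda$, as otherwise we could pass to $\Lambda\cup(\Lambda+\B v)$. Let $R$ be
the largest distance from a point of $\R^n$ to $\Lambda$. Every point is within
$R/2$ of $\frac12\Lambda$, so $R\le R/2+4$, that is, $R\le8$. Thus $\R^n/\Lambda$
is a packing torus of $B_2^n$ of volume at most $8^n\nu_n$. Apply
Theorem~\ref{THM:upper} with $M=8$, letting $\delta$ tend to $0$ sufficiently
slowly with $n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems~\ref{THM:lower} and~\ref{THM:cube}}\label{SEC:lower}

After dilating $K$ and $\Lambda$ by the same factor, we may assume in this section
that $\vol(K)=1$. Let $n\ge2$ and define
\[
 g(\B x)\coloneqq\vol\big(K\cap(K+\B x)\big)
 \quad\text{and}\quad
 W\coloneqq\vol\{\B x\in\R^n\colon g(\B x)>n^{-2}\}.
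\]
Also, let $s(\B x)\coloneqq\|\B x\|\vol_{n-1}(K|\B x^\perp)$ and
$s(\B 0)\coloneqq0$, where $K|\B x^\perp$ is the orthogonal projection of $K$ onto
the hyperplane $\B x^\perp$. The set $\{s\le1\}$ is known as the \emph{polar
projection body} of $K$. Petty's projection inequality (see
also~\cite[Section~10.9]{Schneider}) bounds its volume.

\begin{theorem}[Petty~\cite{Petty}]\label{THM:Petty}
Every convex body $K\subseteq\R^n$ of volume $1$ satisfies
\[
 \vol\{\B x\in\R^n\colon s(\B x)\le1\}\le(\nu_n/\nu_{n-1})^n .
\]
\end{theorem}

The next estimate is also known (see Schmuckenschl\"ager~\cite{Schm}); we include
its short proof.

\begin{lemma}\label{LEMMA:overlap}
For every $\B x\in\R^n$, we have $g(\B x)\le\me^{-s(\B x)}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEMMA:overlap}]
Fix a unit vector $\B u$, and let $\ell(\B y)$ be the length of the chord
$K\cap(\B y+\R\B u)$. For $t\ge0$,
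\[
 g(t\B u)=\int_{K|\B u^\perp}\max\{\ell(\B y)-t,\,0\}\dd\B y .
\]
Since $\ell>0$ almost everywhere on $K|\B u^\perp$ and $g(\B 0)=1$, the function
$t\mapsto\ln g(t\B u)$ has value $0$ and right derivative $-s(\B u)$ at $t=0$. It
is concave by the Brunn--Minkowski inequality, as the sets $K\cap(K+t\B u)$ are
parallel sections of a convex set in $\R^{n+1}$. Hence
$\ln g(t\B u)\le-t\,s(\B u)=-s(t\B u)$.
\end{proof}

Both theorems will follow from one second moment computation.

\begin{lemma}\label{LEMMA:second}
If $\B X$ is the Poisson point process of intensity $\rho$ on a packing torus
$\T=\R^n/\Lambda$ of $K-K$, then
\[
 \PP[\,\B X+K=\T\,]\le W\me^{\rho}+\big(\me^{\rho/n^2}-1\big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEMMA:second}]
As $K-K$ contains a translate of $-K$, each set $\B z-K$ projects injectively
to~$\T$; in particular $V\coloneqq\vol(\T)\ge1$. The point $\B z$ is uncovered
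exactly when $\B X$ misses this projection. So the volume $U$ of the uncovered
part of $\T$ has $\EE[U]=V\me^{-\rho}$.

The projections of $\B z-K$ and $\B z'-K$ overlap in volume $G(\B z-\B z')\le1$,
where $G(\B x)\coloneqq\sum_{\B v\in\Lambda}g(\B x-\B v)$. Hence $\B z$ and
$\B z'$ are both uncovered with probability $\me^{-2\rho+\rho G(\B z-\B z')}$.
Since $g$ vanishes outside $K-K$, at most one term of this sum is non-zero, and so
$\{G>n^{-2}\}\subseteq\T$ has volume at most $W$. Integrating over
$\B z,\B z'\in\T$ gives
\[
 \EE[U^2]\le VW\me^{-\rho}+V^2\me^{-2\rho+\rho/n^2}.
\]
The lemma follows, because $\PP[\,U=0\,]\le\EE[U^2]/\EE[U]^2-1$ by Chebyshev's
inequality.
\end{proof}

In both theorems $\rho=o(n^2)$, so by Lemma~\ref{LEMMA:second} it is enough to
check that $W\me^\rho\to0$.

\begin{proof}[Proof of Theorem~\ref{THM:lower}]
By Lemma~\ref{LEMMA:overlap}, the set $\{g>n^{-2}\}$ lies in $\{s\le2\ln n\}$.
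Moreover,
\[
 \frac{\nu_n}{\nu_{n-1}}=\int_{-1}^1(1-t^2)^{(n-1)/2}\dd t
 \le\int_\R\me^{-(n-1)t^2/2}\dd t=\sqrt{\frac{2\pi}{n-1}} .
\]
Theorem~\ref{THM:Petty} and the homogeneity of $s$ now give
\[
 W\me^\rho\le(2\ln n)^n\Big(\frac{2\pi}{n-1}\Big)^{n/2}\me^\rho
 =\me^{-\delta n\ln\ln n+O(n)}\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:cube}]
Here $g(\B x)=\prod_{i=1}^n\max\{1-|x_i|,0\}\le\me^{-|x_1|-\dots-|x_n|}$. Thus
$\{g>n^{-2}\}$ lies in the cross-polytope $\{|x_1|+\dots+|x_n|\le2\ln n\}$, which
has volume $(4\ln n)^n/n!$. Using $n!\ge(n/\me)^n$, we obtain
\[
 W\me^\rho\le\Big(\frac{4\me\ln n}{n}\Big)^n\me^\rho
 =\me^{-\delta n\ln\ln n+O(n)}\to0.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
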